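\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Heaviness in Minimal Toral Rotations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\epsilon}
\newcommand{\A}{\alpha}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lowerdim}{\underline{\dim}_M}
\newcommand{\upperdim}{\overline{\dim}_M}

\begin{document}

\begin{abstract}
Let $A$ be a closed subset of the $d$-torus whose measure is approximable from below to order $k$. Peres and Ralston proved that, for almost every rotation $\A$, the strictly heavy set of $A$ satisfies
\[\lowerdim(H(A,\A)) \leq \upperdim(\partial A)+\frac{d-\upperdim(\partial A)}{k}.\]
We give a short proof, by cutting an orbit at its visits to a neighborhood of the heavy set. It uses no maximal inequality, ergodic theorem or averaging over $\A$, and it applies to every minimal rotation. When $A$ has rational measure it bounds the upper Minkowski dimension as well.
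\end{abstract}

\maketitle

\section{Introduction and Results}

A point is strictly heavy for a target if every initial segment of its orbit spends more than the expected share of time there. To be precise, let $\mu$ be Lebesgue measure on $\T^d=\R^d/\Z^d$, fix $\A\in\T^d$, and write $S_nf(x)=\sum_{j=0}^{n-1}f(x+j\A)$. The \emph{strictly heavy set} of a closed set $A\subset\T^d$ is
\[H(A,\A)=\left\{x\in\T^d : S_n\chi_A(x)>n\mu(A)\ \text{ for all } n\geq1\right\}.\]
With $\geq$ in place of $>$, such points always exist \cite{peres,ralston-lemma}. Peres and Ralston \cite{PR} showed that $H(A,\A)$ is nevertheless small for almost every $\A$, and our purpose is to simplify their proof.

For $B\subset\T^d$, let $B_\E$ be the set of points at distance less than $\E$ from $B$. The \emph{upper} and \emph{lower Minkowski dimensions} of a nonempty set $B$ are
\begin{equation}\label{dimension}
\begin{aligned}
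\upperdim(B)&=d-\liminf_{\E\to0}\frac{\log\mu(B_\E)}{\log\E},\\
\lowerdim(B)&=d-\limsup_{\E\to0}\frac{\log\mu(B_\E)}{\log\E}.
\end{aligned}
\end{equation}
This agrees with the definition by packing numbers used in \cite{PR}: the open $\E$-balls about a largest $2\E$-separated subset of $B$ are disjoint and lie in $B_\E$, while the concentric $3\E$-balls cover $B_\E$. The empty set is given dimension zero.

A number $\gamma$ is \emph{approximable from below to order} $k>0$ if, for some constant $c$, infinitely many rationals $p/q$ satisfy $0\leq\gamma-p/q<c/q^k$. Writing $\{\cdot\}$ for the fractional part, we then have
\begin{equation}\label{approx}
\{q\gamma\}<cq^{1-k}\quad\text{for arbitrarily large } q\in\N.
\end{equation}
Call $\A$ \emph{minimal} if $\A,2\A,3\A,\ldots$ is dense in $\T^d$. By Kronecker's theorem \cite[Ch.~XXIII]{HW}, this holds whenever $1,\A_1,\ldots,\A_d$ are linearly independent over $\Q$, and hence for almost every $\A$.

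\begin{theorem}\label{main}
Let $A\subset\T^d$ be closed, and let $\psi=\upperdim(\partial A)$. For every minimal $\A$, and in particular for almost every $\A$, the following hold. If $\mu(A)\notin\Q$ is approximable from below to order $k$, then
\[\lowerdim(H(A,\A))\leq\psi+\frac{d-\psi}{k}.\]
If $\mu(A)\in\Q$, then
\[\lowerdim(H(A,\A))\leq\upperdim(H(A,\A))\leq\psi.\]
\end{theorem}

Theorem 1 of \cite{PR} gives these bounds on the lower dimension, for an unspecified full-measure set of $\A$. From that paper we keep the idea of thickening $A$ and replacing $\mu(A)$ by a fraction $p/q$, so that the sums become discrete, together with the choice of $\E$ in terms of $q$. The main work in \cite{PR} is to count the values these sums take up to a finite time. This is done by making $\A$ random, applying the Rademacher--Menshov maximal inequality to the resulting orthogonal variables, and returning to a fixed $\A$ with Fatou's lemma.

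We omit all of these steps. Each visit to a neighborhood of the heavy set raises the sum permanently by one unit, so the frequency of visits is at most the drift of the sum, and its fluctuations never need to be estimated. The principle is classical. Cutting orbits at return times underlies Kac's formula \cite{kac}, similar block decompositions prove the ergodic theorem in \cite{KW}, and the link between drift and the chance of staying positive is the subject of ballot theorems (see \cite{kallenberg} for stationary sequences). Our contribution is to observe that it suffices here. None of those results is used below.

\section{Proof of Theorem \ref{main}}

Fix a minimal $\A$ and put $H=H(A,\A)$. We may assume that $H\neq\emptyset$.

\begin{lemma}\label{key}
For every $\E>0$ and every integer $q\geq1$,
\[\mu(H_\E)\leq q\,\mu(A_\E\setminus A)+\{q\mu(A)\}.\]
\end{lemma}

\begin{proof}
Let $p=\lfloor q\mu(A)\rfloor$ and $f=q\chi_{A_\E}-p$, so that the right-hand side is $\int f\,d\mu$. Given $y\in H_\E$, choose $x\in H$ at distance less than $\E$ from $y$. Whenever $x+j\A\in A$ we have $y+j\A\in A_\E$, so for $n\geq1$,
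\[S_nf(y)\geq qS_n\chi_A(x)-np>n\left(q\mu(A)-p\right)\geq0.\]
Since $f$ takes integer values,
\begin{equation}\label{gain}
S_nf(y)\geq1\quad\text{for all } y\in H_\E \text{ and } n\geq1.
\end{equation}

By minimality the open sets $H_\E-j\A$, $j\geq0$, cover $\T^d$. By compactness there is an $L$ such that every orbit enters $H_\E$ within $L$ steps. Now take any $x\in\T^d$, and cut the sum $S_nf(x)$ just before each term $f(x+j\A)$ with $x+j\A\in H_\E$. By \eqref{gain}, each block that begins with such a term contributes at least $1$. What remains is an initial block of at most $L$ terms, each at least $-p$. Hence
\[S_nf(x)\geq S_n\chi_{H_\E}(x)-pL.\]
Integrating over $x$ gives $n\int f\,d\mu\geq n\mu(H_\E)-pL$. Divide by $n$ and let $n\to\infty$.
\end{proof}

The theorem is trivial if $\psi=d$, so fix $s$ with $\psi<s<d$. A shortest path to $A$ from a point outside $A$ meets $\partial A$. Thus $A_\E\setminus A\subset(\partial A)_\E$, and by \eqref{dimension},
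\begin{equation}\label{collar}
\mu(A_\E\setminus A)\leq\E^{d-s}\quad\text{for all small } \E.
\end{equation}

If $\mu(A)$ is rational, let $q$ be its denominator. Lemma \ref{key} gives $\mu(H_\E)\leq q\E^{d-s}$ for all small $\E$, so $\upperdim(H)\leq s$.

If $\mu(A)$ is approximable from below to order $k$, take a large $q$ as in \eqref{approx} and put $\E=q^{-k/(d-s)}$. Lemma \ref{key} gives
\[\mu(H_\E)\leq(1+c)\,q^{1-k}=(1+c)\,\E^{(d-s)(1-1/k)}.\]
This holds for arbitrarily small $\E$, so $\lowerdim(H)\leq s+(d-s)/k$.

In both cases, letting $s$ decrease to $\psi$ finishes the proof. \qed

\section{Concluding Remarks}

The minimal rotations are exactly those for which the conclusion of Theorem \ref{main} holds for every $A$. If $\A$ is not minimal, there is a nonzero $m\in\Z^d$ with $m\cdot\A\in\Z$. The set $A=\{x: m\cdot x\in[0,1/2]\bmod 1\}$ is then invariant and has measure $1/2$. So $H(A,\A)=A$ has dimension $d$, whereas $\psi=d-1$.

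The argument also gives the bounds on Minkowski content noted in \cite{PR}. If $\psi<d$ and $\mu(A_\E\setminus A)=O(\E^{d-\psi})$, we may take $s=\psi$ at the cost of a constant in \eqref{collar}. Then $\mu(H_\E)=O(\E^{d-\psi})$ in the rational case. In the irrational case $\liminf_{\E\to0}\mu(H_\E)/\E^{d-t}<\infty$, where $t=\psi+(d-\psi)/k$. The constants are explicit. For example, if $A\subset\T^1$ is a union of $r$ closed arcs and $\mu(A)=p/q$, then $\mu(H_\E)\leq2rq\E$, so there are at most $rq$ strictly heavy points for every irrational $\A$. For $A=[0,1/2]$, Ralston has shown by renormalization that there is exactly one \cite[Theorem 1]{ralston-half}.

Finally, as in \cite{PR}, consider a compact abelian group $G$ with a translation-invariant metric, in which small $\E$-balls have normalized Haar measure comparable to $\E^d$. Formula \eqref{dimension} still computes the Minkowski dimensions, and the proof of Lemma \ref{key} applies word for word to every $\A\in G$ whose multiples are dense. For such $\A$, Theorem \ref{main} therefore holds with any $\psi\in[0,d]$ such that \eqref{collar} is satisfied for all $s>\psi$. This is also the estimate through which the boundary enters the proof in \cite{PR}. When balls are connected, $A_\E\setminus A\subset(\partial A)_\E$ and we may take $\psi=\upperdim(\partial A)$.

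If $G$ is connected, almost every $\A$ has dense multiples, because each of the countably many nontrivial characters maps onto the circle and so has a null kernel. In the $p$-adic integers $\Z_p$ the admissible $\A$ are the units, and the extension to $\Z_p$ stated in \cite{PR} needs this restriction. Indeed, for $A=p\Z_p$ we have $\partial A=\emptyset$ and $A_\E=A$ for small $\E$, yet $H(A,\A)=A$ for every $\A$ in the positive-measure set $p\Z_p$.

\begin{thebibliography}{9}

\bibitem{HW}
G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{kac}
M.~Kac, \emph{On the notion of recurrence in discrete stochastic processes}, Bull. Amer. Math. Soc. \textbf{53} (1947), 1002--1010.

\bibitem{kallenberg}
O.~Kallenberg, \emph{Ballot theorems and sojourn laws for stationary processes}, Ann. Probab. \textbf{27} (1999), 2011--2019.

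\bibitem{KW}
Y.~Katznelson and B.~Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

\bibitem{peres}
Y.~Peres, \emph{A combinatorial application of the maximal ergodic theorem}, Bull. London Math. Soc. \textbf{20} (1988), 248--252.

\bibitem{PR}
Y.~Peres and D.~Ralston, \emph{Heaviness in toral rotations}, Israel J. Math. \textbf{189} (2012), 337--346. All comparisons above are with the June 2009 version, arXiv:0906.4006.

\bibitem{ralston-lemma}
D.~Ralston, \emph{Heaviness: an extension of a lemma of Y. Peres}, arXiv:0906.4001.

\bibitem{ralston-half}
D.~Ralston, \emph{$1/2$-heavy sequences driven by rotation}, arXiv:1106.0577.

\end{thebibliography}

\end{document}
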